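\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\HFKa}{\widehat{HFK}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\slk}{\mathrm{sl}}
\newcommand{\CZ}{\mathrm{CZ}}

\title{Holomorphic curves and the torus knots $T_{2,2g+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a knot with the knot Floer homology of $T_{2,2g+1}$ is
$T_{2,2g+1}$, unless it is hyperbolic and its monodromy has a point of
period two with non-positive rotation number. This reduces the detection
problem for these torus knots, in every genus, to an inequality between
linking numbers. The proof uses the $U$ map in embedded contact homology
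to produce a second open book, of genus one, transverse to the
suspension flow of the monodromy.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns knots which have the same knot Floer
homology~\cite{OSknots},~\cite{RasThesis} as the torus knot $T_{2,2g+1}$.
Such a knot is known to be $T_{2,2g+1}$ when $g=1$, by work of
Ghiggini~\cite{Ghiggini}, and when $g=2$, by work of Farber, Reinoso
and Wang~\cite{FRW}, building on~\cite{BHS}. For $g\geq 3$ the
problem is open.

We do not settle it. We prove detection in all genera under one
additional hypothesis, which involves only the finitely many points of
period two of the monodromy. Coefficients are in $\F=\Z/2\Z$ throughout.

\subsection{Statement of the results}
Let $K\subset S^3$ be a hyperbolic fibered knot, and let $\Phi$ be the
suspension flow of its pseudo-Anosov monodromy on the compact
exterior $M$. The {\em degree} of a closed orbit $\nu$ is
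$d(\nu)=\lk(\nu,K)$. If $\nu$ is an interior orbit, its prongs give it
a rational framing, which we denote by $\lk(\nu,\nu)$. Put
\begin{equation}\label{eq:rho}
\sigma(\nu)=\sum_s (k_s-2)\,\lk(\nu,s),\qquad
\rho(\nu)=\tfrac12\big(d(\nu)-\sigma(\nu)\big),
\end{equation}
where $s$ runs over the interior singular orbits and $k_s$ is the number
of prongs of $s$. We call $\rho(\nu)$ the {\em rotation number} of $\nu$;
Lemma~\ref{lemma:Rot} justifies the name.

\begin{theorem}\label{thm:Main}
Suppose that $\HFKa(K)\cong\HFKa(T_{2,2g+1})$ as bigraded vector spaces.
Then either $K=T_{2,2g+1}$, or $K$ is a hyperbolic fibered knot and
$\Phi$ has a closed orbit $\nu$ with $d(\nu)=2$ and $\rho(\nu)\leq 0$.
\end{theorem}

The main step applies to a potentially larger class of knots. We
normalize Alexander polynomials to be polynomials with constant term $1$.

\begin{theorem}\label{thm:Hyp}
Let $K$ be a hyperbolic L-space knot of genus $g\geq 3$ with
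$$\Delta_K(t)\equiv 1-t+t^2-t^3+t^4 \pmod{t^5}.$$
Then $\Phi$ has a closed orbit $\nu$ with $d(\nu)=2$ and $\rho(\nu)\leq 0$.
\end{theorem}

Thus knot Floer homology detects every $T_{2,2g+1}$ if the following
question has a positive answer, even just for orbits of degree two.

\begin{question}\label{q:Pos}
If $K$ is a hyperbolic L-space knot, is $\rho(\nu)>0$ for every closed
orbit $\nu$ of $\Phi$?
\end{question}

The inequality evidently holds when there are no interior singular
orbits. We have not proved it in general.

\subsection{Outline}
Section~\ref{sec:Pre} rules out satellites and interprets $\rho$. After
that we argue by contradiction. In Section~\ref{sec:ECH} we replace $\Phi$
by a Reeb flow on $S^3$, and show that the class of grading two in
embedded contact homology is carried by orbits of degree two. The curves
counted by the $U$ map can then break only by splitting off a plane.
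In Section~\ref{sec:Planes} we show that such a plane would lead to an
essential Conway sphere. So the curves asymptotic to a single orbit
$\gamma$ sweep out $S^3$. In Section~\ref{sec:Book} we deduce that
$\gamma$ is a trefoil, whose fiber is a cross-section of $\Phi$.
Section~\ref{sec:Fixed} studies the fixed points of the return map, and
Section~\ref{sec:Proof} completes the proofs.

\subsection{Further remarks}
The use of fixed-point-free monodromy for detection comes
from~\cite{BHS} and~\cite{FRW}. Those papers rely on the hyperelliptic
involution of a genus two fiber; here a similar role is played by an
involution of the auxiliary genus one page. For knots with lens space
surgeries, Tange~\cite{Tange} showed that a non-zero third coefficient
forces the Alexander polynomial of $T_{2,2g+1}$.

Global cross-sections were obtained from holomorphic curves by Hofer,
Wysocki and Zehnder~\cite{HWZconvex}, and from the $U$ map by
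Cristofaro-Gardiner, Hutchings and Pomerleano~\cite{CHP}. For torus knots,
the agreement between the knot filtrations in embedded contact homology
and in Heegaard Floer homology was observed by Rasmussen, as reported
in~\cite{NW}. Lemma~\ref{lemma:Fixed} is related to the characterization
of right-veering maps by Baldwin, Ni and Sivek~\cite{BNS}.

\section{Topological preliminaries}\label{sec:Pre}

\subsection{L-space knots}
By an L-space knot we mean one with a positive L-space surgery.
Such a knot is fibered~\cite{Ghiggini},~\cite{NiFibered}, and it supports
the standard contact structure $\xi$~\cite{HeddenPos}. If its genus is
$g>0$, then
$$\frac{\Delta_K(t)}{1-t}=\sum_{m\in S_K}t^m,$$
where $S_K\subset\Z_{\geq0}$ omits exactly $g$ integers, all less than
$2g$~\cite{OSlens}. Rasmussen's bound on the local
$h$-invariants~\cite{RasGT} can be written
\begin{equation}\label{eq:Ras}
\#\big(S_K\cap[0,m]\big)\leq\lceil (m+1)/2\rceil
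\qquad\text{for } 0\leq m<2g.
\end{equation}
If $\HFKa(K)\cong\HFKa(T_{2,2g+1})$, then $K$ is thin with $\tau(K)=g$.
Its knot Floer complex is therefore that of
$T_{2,2g+1}$~\cite{Petkova}, so $K$ is an L-space knot.

\begin{prop}\label{prop:Sat}
An L-space knot with the Alexander polynomial of $T_{2,2g+1}$ is not a
satellite.
\end{prop}

\begin{proof}
Suppose that $K=P(J)$. The pattern $P$ is a braid, so it has winding
number $w\geq2$~\cite{BM}. Up to mirroring, $J$ and $P(U)$ are L-space
knots~\cite{HRW}. Let $a$ be the genus of $P(U)$. From
$\Delta_K(t)=\Delta_J(t^w)\Delta_{P(U)}(t)$ we get $g=wg(J)+a$ and
$$\sum_{m\in S_{P(U)}}t^m\equiv(1+t^2+t^4+\cdots)(1+t^w)\pmod{t^{w+1}}.$$
Hence $w$ is odd and $\#(S_{P(U)}\cap[0,w])=(w+3)/2$.
By~\eqref{eq:Ras} we have $w\geq2a$. This count is then $w+1-a$, so
$2a=w-1$. Writing $x=2g(J)-1$, we find $2g-1=wx+2(w-1)$.

Cut the L-space $S^3_{2g-1}(K)$ along the companion torus. The rational
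longitude of the pattern side has slope $(2g-1)/w^2$. This must be an
L-space slope for $J$. If the torus is incompressible, that follows from
the L-space gluing theorem~\cite{HRW}. Otherwise the corresponding
surgery on $J$ is a connected summand. So $wx+2(w-1)\geq w^2x$, or
$wx\leq2$. This is impossible, as $w\geq3$.
\end{proof}

\subsection{Rotation numbers}
Let $K$ be a hyperbolic L-space knot, with fiber $F$ and pseudo-Anosov
monodromy $\phi$. Since $\HFKa(K,g-1)$ has dimension at most one, $\phi$
has no interior fixed points~\cite{NiFixed},~\cite{GS}. The fractional
Dehn twist coefficient is positive~\cite{HKM}. By a theorem of Gabai
(see~\cite{Gabai},~\cite{KR}), it follows that the closed orbits on
$\partial M$ represent $n\mu+\lambda$, where $n\geq2$ is the number of
boundary prongs. In particular,
\begin{equation}\label{eq:Deg}
d(\nu)\geq2\quad\text{for every closed orbit $\nu$ of $\Phi$.}
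\end{equation}
The Euler--Poincar\'e formula gives
\begin{equation}\label{eq:EP}
n+\sum_s(k_s-2)\,d(s)=4g-2 .
\end{equation}

We identify the normal bundle of $\Phi$ with $\xi|_M$, and fix a
trivialization of $\xi$ over $S^3$. All rotation numbers, self-linking
numbers and Conley--Zehnder indices refer to this trivialization. We
regard $d$ and $\sigma$ as cohomology classes on the complement of
the singular orbits in $M$.

\begin{lemma}\label{lemma:Rot}
Along an interior closed orbit $\nu$, the prongs make $\rho(\nu)$ turns
with respect to the trivialization. Consequently,
\begin{equation}\label{eq:Frame}
\lk(\nu,\nu)=\slk(\nu)+\rho(\nu).
\end{equation}
\end{lemma}

\begin{proof}
Away from the singular orbits, the number of half-turns of the stable
line field along a loop defines a cohomology class $\theta$. We must
show that $\theta=d-\sigma$, and it suffices to check this on meridians.
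On the meridian of $s$ both classes equal $2-k_s$. It follows
from~\eqref{eq:EP} that $\theta(\lambda)=n+2-4g$.

The normal to $\partial M$ makes one turn along $\mu$ and $1-2g$ turns
along $\lambda$. Along a boundary orbit, the line field does not turn
relative to this normal. So $\theta(n\mu+\lambda)=2(n+1-2g)$, and hence
$\theta(\mu)=1$.
\end{proof}

Call an interior orbit {\em rotated} if its first return map permutes the
prongs non-trivially. For a regular orbit this means that it is negative
hyperbolic. If $\nu$ has $k$ prongs, then $\rho(\nu)\in\frac1k\Z$, and
$\nu$ is rotated exactly when $\rho(\nu)\notin\Z$.

From now on, $K$ is a counterexample to Theorem~\ref{thm:Hyp}. Thus
$g\geq 3$, $S_K\cap[0,4]=\{0,2,4\}$, and
\begin{equation}\label{eq:Pos}
\rho(\nu)>0\quad\text{for every closed orbit $\nu$ of degree two.}
\end{equation}
A boundary orbit has degree $n$ and $\rho=n+1-2g$, so $n\geq3$.

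\section{The knot filtration on embedded contact homology}\label{sec:ECH}

We refer to~\cite{HutNotes} for embedded contact homology. Recall that
$ECH(S^3,\xi)$ has one generator in each grading $0,2,4,\dots$. The lowest
is the class of the empty set, and $U$ maps each of the others to its
predecessor.

\subsection{Reeb flows}
Fix $N\geq4$. We smooth $\phi$ near its singular points and its boundary,
as in~\cite{CC}, to obtain an area-preserving diffeomorphism. Taking the
neighborhoods small, we arrange that its suspension has the following
properties.
\begin{itemize}
\item The singular orbits of $\Phi$, and its regular orbits of degree at
most $N$, are still closed orbits. Every other orbit of degree at most
four lies near a singular orbit or near the boundary.
\item A rotated singular orbit of degree two becomes an elliptic orbit
with nearly the same rotation number. There is no other orbit of degree
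two near it. If it has three prongs, there is no other orbit of degree at
most four near it.
\item An unrotated singular orbit $s$ of degree two becomes $k_s-1$
positive hyperbolic orbits, one of which is $s$. They are parallel in the
prong framing and have the rotation number of $s$.
\item Near the boundary all orbits have degree at least $n$, and the
boundary is rotated by $1/n$.
\end{itemize}
Fix an integer $p>\max(2g,n)$, and attach a collar to $F$ across which
the rotation decreases from $1/n$ to $1/p$. After reparametrization, the
suspension is the Reeb flow of a contact form on $M$~\cite{CGHopen}.
The boundary is a negative Morse--Bott torus, whose orbits represent
$p\mu+\lambda$.

For irrational $q$ slightly less than $p$, let $T_q$ be the torus in the
collar on which the rotation is $1/q$. Let $M_q\subset M$ be the smaller
knot exterior which it bounds. Extend the contact form from $M_q$ over a
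solid torus, with the same linear Reeb flow on each concentric torus. We
obtain a contact form $\alpha_q$ for $(S^3,\xi)$. Its Reeb flow is
transverse to the pages, and $K$ is an elliptic orbit whose rotation
number in the Seifert framing is $q$. We perturb Morse--Bott orbits in the
usual way.

A simple Reeb orbit $\nu$ has ECH index $I(\nu)=\slk(\nu)+\CZ(\nu)$. For
regular orbits, and for all orbits of degree two,
Lemma~\ref{lemma:Rot} gives
\begin{equation}\label{eq:CZ}
\CZ(\nu)=\begin{cases}
2\rho(\nu)&\text{if $\nu$ is unrotated,}\\
2\lfloor\rho(\nu)\rfloor+1&\text{if $\nu$ is rotated.}\end{cases}
\end{equation}
So $I(\nu)$ is even exactly when $\nu$ is rotated. For a regular orbit,
both cases read $\CZ=d-\sigma$. A curve of genus $h$ whose only end is
a positive end at $\nu$ has Fredholm index
\begin{equation}\label{eq:Ind}
2h-1+\CZ(\nu).
\end{equation}

\subsection{The filtration}
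Assign to an orbit set $K^j\beta$, where $\beta$ does not contain $K$, the
level $jq+d(\beta)$. By positivity of intersections, neither $\partial$ nor
$U$ increases the level~\cite{HutMean}. Let $\A_d$ be the summand of the
associated graded complex generated by the orbit sets of degree $d$ which
do not contain $K$.

We use the theorem of Colin, Ghiggini and Honda that the embedded contact
homology of a sutured contact manifold $(M,\Gamma)$ is isomorphic to
$SFH(-M,-\Gamma)$~\cite{CGHsut}. Only the total dimension is needed.

\begin{prop}\label{prop:ECH}
For $q$ close enough to $p$, the following hold.
\begin{enumerate}
\item $H_*(\A_2)\cong\F$, and $H_*(\A_4)\cong\F$ is supported in grading four.
\item There is a cycle $Z$, which is a sum of orbits of degree two and index
two, such that $UZ=\emptyset+\partial W$ for some chain $W$ of degree at
most two.
\end{enumerate}
\end{prop}

\begin{proof}
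As $q\to p$, the forms $\alpha_q$ stay, up to diffeomorphism, within a
bounded conformal factor of one non-degenerate form. The ratio of action
to level also stays bounded above and below. The action-filtered groups
of the fixed form are finite-dimensional, and they are interleaved with
those of $\alpha_q$ by cobordism maps~\cite{HT}. So there is a number
$D\geq p+2g$, independent of $q$, with the following property: a cycle of
level at most four which vanishes in $ECH(S^3)$ bounds a chain of level at
most $D$.

Choose $q$ so close to $p$ that, outside $M_q$, the only orbits of level
at most $D$ are $K$ in $S^3$ and the boundary orbits in $M$. We claim that
$H_*(\A_d)$ is supported in even gradings for all $d\leq D$.

The construction of~\cite[Section~10.3]{CGHopen}, which takes place near a
negative Morse--Bott boundary torus, turns $M$ into a sutured contact
manifold with two sutures of slope $p$. Of the boundary orbits, only one
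positive hyperbolic orbit $h$ remains. The sutured complex splits
according to degree.

A holomorphic current from $h^a\beta$ to $h^b\beta'$ cuts $T_q$ in the
class $(b-a)(p\mu+\lambda)$. By positivity of intersections with the
linear flow on $T_q$, we have $b\geq a$, and the current misses $T_q$ if
$b=a$~\cite[Section~5]{CGHopen}. For the same reason, level-preserving
currents in $\R\times S^3$ miss $T_q$. In both cases, the components
outside $M_q$ have zero energy and are trivial. It follows that, for
$d\leq D$, the degree $d$ part of the sutured complex is the cone of a map
$\A_d\to h\A_{d-p}$. It also follows that, up to level $D$, the associated
graded complex for $S^3$ is $\bigoplus K^j\A_d$.

By the Lefschetz formula, $\chi(\A_d)$ is the coefficient of $t^d$ in
$\Delta_K(t)/(1-t)$. So the Euler characteristics of these cones are the
coefficients of $(1-t^p)\Delta_K(t)/(1-t)$. They are non-negative and add
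up to $p$. On the other hand, the sutured Floer homology is the knot Floer
homology of the dual knot in $S^3_p(K)$, which has dimension $p$ because
$p\geq2g$~\cite{HeddenBerge}. Therefore the homology of each cone is even.
Since $h$ is odd, the claim follows by induction on $d$ from the long exact
sequence of the cone.

Thus $H_*(\A_d)$ is $\F$ for $d\in S_K$ and zero otherwise, and the
spectral sequence of the filtration collapses up to level $D$. By the
choice of $D$, the homology groups in levels at most two and at most four
inject into $ECH(S^3)$. Their images are $U$-invariant, of dimensions two
and three. So they are spanned by the lowest two and the lowest three
generators. Both statements follow.
\end{proof}

\section{Holomorphic planes and Conway spheres}\label{sec:Planes}

\begin{prop}\label{prop:NoPlanes}
There is no holomorphic curve of ECH index one from an orbit of degree two
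to the empty set.
\end{prop}

Suppose that there is such a curve, asymptotic to $\eta$.
By~\eqref{eq:Pos}, \eqref{eq:CZ} and~\eqref{eq:Ind}, it is a plane, and
$$\CZ(\eta)=2,\qquad \slk(\eta)=-1,\qquad \lk(\eta,\eta)=0,\qquad
\sigma(\eta)=0.$$
The plane meets every other Reeb orbit non-negatively. Hence
$\lk(\eta,s)=0$ for every singular orbit $s$.

\begin{lemma}\label{lemma:Two}
Up to translation, the number of index one planes asymptotic to $\eta$ is
even.
\end{lemma}

\begin{proof}
The filling by the four-ball gives a chain map $\epsilon$ to $\F$ with
$\epsilon(\emptyset)=1$. If $\epsilon(\beta)\neq0$, then $\beta$ bounds a
broken holomorphic curve in the filling~\cite{HT},~\cite{HutNotes}. Since
$\epsilon(\partial\eta)=0$, it suffices to show that $\epsilon$ vanishes on
every non-empty term $\beta$ of $\partial\eta$. Such a $\beta$ is a single
orbit of degree two and index zero.

Suppose that $\epsilon(\beta)\neq0$. By~\eqref{eq:Deg}, every level of the
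broken curve has a single simple positive end, and so is somewhere
injective. The total ECH index is zero. For a generic almost-complex
structure the curve is therefore unbroken, of Fredholm index zero.
By~\eqref{eq:Pos} and~\eqref{eq:Ind}, $\CZ(\beta)=1$. Thus
$\slk(\beta)=-1$ and $0<\rho(\beta)<1$. This gives $\sigma(\beta)>0$ and
$\lk(\beta,\beta)<0$.

Now consider the curve from $\eta$ to $\beta$. Positivity of intersections
gives $\lk(\beta,s)\leq\lk(\eta,s)=0$ for each singular orbit
$s\neq\beta$. (If $s=\eta$, we use that the positive end has winding number
at most zero in the Seifert framing.) Hence $\sigma(\beta)\leq0$, a
contradiction.
\end{proof}

So there are two distinct planes. We recall the standard description of
such a pair~\cite{HWZ},~\cite{Siefring}. The relevant asymptotic winding
numbers at $\eta$ are at most zero in the Seifert framing, and the
eigenspace of decaying solutions with winding number zero is
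one-dimensional. The intersection numbers of each plane with
$\R\times\eta$, with its own translates, and with the translates of the
other plane are such winding numbers. Hence they vanish. The planes
therefore project to embedded disks $D_1,D_2\subset S^3$, with disjoint
interiors transverse to the Reeb flow.

The two disks approach $\eta$ from opposite directions. Otherwise a
translation would make their leading asymptotic terms agree, and their
intersection number would be negative. So $P=D_1\cup D_2$ is an embedded
sphere meeting $K$ in four points. The flow crosses $D_1$ and $D_2$ in
opposite directions.

Lidman, Moore and Zibrowius proved that an L-space knot has no essential
Conway sphere~\cite{LMZ}. So $P$ bounds a ball $B$ meeting $K$ in a split
tangle. Suppose that one of its arcs is knotted. Since $K$ is prime,
$\eta$ is then homotopic into $\partial M$, which is false for an interior
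orbit of $\Phi$. Hence the tangle is rational.

\begin{lemma}\label{lemma:Product}
The inclusions $D_i-K\subset B-K$ are homotopy equivalences. Moreover, no
rotated orbit of degree two is homotopic in $S^3-K$ into $B-K$.
\end{lemma}

\begin{proof}
Let $Y$ be the double cover of $S^3$ branched along $K$. The lift of
$\Phi$ blows down to a pseudo-Anosov flow on $Y$, because the lift of $K$
has two prongs. Each orbit of degree two lifts to two simple closed orbits.
The preimage of $B$ is a solid torus; let $c$ be the class of its core. A
lift of $\eta$ represents $c^m$ for some $m$, and in particular $c$ has
infinite order. The two arcs of the tangle give lifts $\tau_1,\tau_2$ of
the covering involution to the universal cover, with $\tau_i^2=1$ and
$\tau_1\tau_2=c$.

Consider the lifted orbits which are preserved by some non-zero power of
$c$. They are the vertices of a tree whose edges are
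lozenges~\cite{Fenley},~\cite{BF}. Each $\tau_i$ preserves the direction
of the flow and conjugates $c$ to $c^{-1}$. So it acts on this tree without
fixing a vertex, and its only fixed point is the midpoint of an edge. The
product $c$ has a fixed point, as one of its powers does. Hence $\tau_1$
and $\tau_2$ have a common fixed point, and $c$ fixes a lozenge together
with its corners. It then fixes every prong at those corners. By
induction, it fixes every vertex of the tree and all of its prongs.

Let $\nu$ be a simple closed orbit in $Y$ which is homotopic to a power of
$c$. Then $c$ preserves a lift of $\nu$, and so $c$ is in turn a power of
the class of $\nu$. Thus $\nu$ represents $c^{\pm1}$ and is unrotated. This
proves the second statement. It also shows that $m=\pm1$. So $\eta$ has
distance one from the slope of the rational tangle, which means that
$(B,B\cap K)$ is a product over $D_i$.
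\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:NoPlanes}]
Say that the flow leaves $B$ through $D_2$. Add to $B$ a small isolating
neighborhood of the hyperbolic orbit $\eta$, and remove a thin invariant
tube around $K$. Since $D_1$ and $D_2$ approach $\eta$ in opposite
quadrants, the result is an isolating block whose exit set is isotopic to
$D_2$ minus the tube. The flow is tangent to the boundary of the tube, and
leaves it in finite time.

By Lemma~\ref{lemma:Product}, the block is acyclic relative to its exit
set, also in the infinite cyclic cover. So the Lefschetz zeta function of
the closed orbits in the block, graded by degree, is
$1$~\cite{FriedZeta},~\cite{MMM}. There are no orbits of degree one, and
$\eta$ has fixed point index $-1$. Hence the block contains an orbit of
degree two with fixed point index $+1$. Such an orbit is rotated, which
contradicts Lemma~\ref{lemma:Product}.
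\end{proof}

\section{An open book of genus one}\label{sec:Book}

\begin{prop}\label{prop:Gamma}
The flow $\Phi$ has a closed orbit $\gamma$ of degree two, with
$\slk(\gamma)=1$, such that $\lk(\gamma,\nu)\geq1$ for every other closed
orbit $\nu$. There is exactly one interior singular orbit $\delta$, and it
has three prongs. Moreover, one of the following holds:
\begin{itemize}
\item[(a)] $\gamma\neq\delta$, $\lk(\gamma,\delta)=1$ and
$\lk(\gamma,\gamma)=3/2$;
\item[(b)] $\gamma=\delta$ and $\lk(\gamma,\gamma)=4/3$.
\end{itemize}
\end{prop}

\begin{proof}
By Propositions~\ref{prop:ECH} and~\ref{prop:NoPlanes},
$\langle UZ,\emptyset\rangle=1$. Choose an orbit $\gamma$ in $Z$ with
$\langle U\gamma,\emptyset\rangle=1$. Moving the base point changes $U$ by
$\partial H+H\partial$, where $H$ counts curves of index one. By
Proposition~\ref{prop:NoPlanes}, this does not change
$\langle U\gamma,\emptyset\rangle$. So a curve of index two from $\gamma$ to
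$\emptyset$ passes through every generic point. These curves cannot break,
again by Proposition~\ref{prop:NoPlanes}, and so one passes through every
point of $S^3-\gamma$. Hence $\lk(\gamma,\nu)\geq1$ for every other Reeb
orbit $\nu$.

This applies to the singular orbits of $\Phi$ and to its regular orbits of
degree at most $N$. There are only finitely many orbits of degree two, so
one $\gamma$ works for arbitrarily large $N$. The boundary orbits have
linking number two with $\gamma$.

Since $I(\gamma)=2$, the orbit $\gamma$ is rotated.
By~\eqref{eq:Pos} and~\eqref{eq:Ind}, the curves have genus zero or one. In
genus zero we would have $\CZ(\gamma)=3$, $\slk(\gamma)=-1$ and
$\rho(\gamma)>1$. Then $\sigma(\gamma)<0$. But $\lk(\gamma,\gamma)>0$
by~\eqref{eq:Frame}, so every term in $\sigma(\gamma)$ is positive. This
case therefore does not occur.

Thus $\CZ(\gamma)=\slk(\gamma)=1$ and $0<\rho(\gamma)<1$. If $\gamma$ is
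regular, then $\rho(\gamma)=1/2$ and $\sigma(\gamma)=1$, which gives~(a).
If $\gamma$ has $k\geq3$ prongs, then
$$2-2\rho(\gamma)=\sigma(\gamma)\geq(k-2)(1+\rho(\gamma)),$$
with equality only if there is no other singular orbit. This forces $k=3$
and $\rho(\gamma)\leq1/3$. Since $\rho(\gamma)\in\frac13\Z$, equality holds,
which gives~(b).
\end{proof}

Blow up $\Phi$ along $\gamma$ to obtain a flow on the exterior $E$ of
$K\cup\gamma$. The class $\lk(\gamma,\cdot)$ is positive on all of its
closed orbits, including those on $\partial E$. The cone of homology
directions is spanned by finitely many closed orbits. So by Fried's
theorem~\cite{FriedCross}, this class is dual to a cross-section, which is
connected because the class is primitive. Its boundary consists of one
longitude of $\gamma$ and two meridians of $K$.

Collapsing the two meridians gives a fiber surface $S$ for $\gamma$, with
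a pseudo-Anosov return map $\psi$. This map has one prong at each of the
two points of $S\cap K$, and it exchanges these points. The closed orbits on
the boundary torus of $\gamma$ represent $3\mu_\gamma+2\lambda_\gamma$ in
case~(a), and $4\mu_\gamma+3\lambda_\gamma$ in case~(b). The remaining data
are therefore as follows:
$$\begin{array}{c|c|c|c}
&\text{prongs at }\partial S&\text{rotation of }\partial S&
\text{other singular points}\\ \hline
\text{(a)}&3&2/3&\text{one fixed three-prong, } S\cap\delta\\
\text{(b)}&4&3/4&\text{none}
\end{array}$$
By the Euler--Poincar\'e formula, $S$ has genus one in both cases. Since
$\slk(\gamma)=1$, the knot $\gamma$ is the right-handed trefoil. So once
the points $S\cap K$ are forgotten, $\psi$ is freely isotopic to a map of
order six, with boundary rotation $1/6$.

\begin{lemma}\label{lemma:Delta}
In case~(a), $\delta$ is rotated and $\slk(\delta)=d(\delta)-1\geq1$.
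\end{lemma}

\begin{proof}
Collapse $\partial S$ to a point. The invariant foliations of $\psi$ define
a quadratic differential $f(z)\,dz^2$ on a torus. It has simple zeros at the
points corresponding to $\gamma$ and $\delta$, and simple poles at
$S\cap K$. The elliptic function $f$ has degree two. It is therefore
invariant under an involution $\iota(z)=z_0-z$, which exchanges the zeros
and exchanges the poles.

The map $\psi\iota\psi^{-1}$ has derivative $\pm1$ in flat coordinates, so
it is holomorphic. It also acts by $-1$ on homology and exchanges the
zeros. Hence it equals $\iota$. Thus $\iota$ induces a flow-preserving
involution of the complement of $K\cup\gamma\cup\delta$.

Evaluate $\theta=d-\sigma$ on small loops in the fiber around the four
punctures. It equals $1$ at each pole and $-1$ at $S\cap\delta$. The
remaining loop is $-\lambda_\gamma$, on which $\theta$ also equals $-1$. So
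$\theta-\iota^*\theta$ extends over the closed torus bundle. The first
cohomology of this bundle is generated by the class of the fibration, which
is $\iota$-invariant. Since $\theta-\iota^*\theta$ is anti-invariant, it
vanishes.

The involution takes the prong curve $3\mu_\gamma+2\lambda_\gamma$ to a
prong curve of $\delta$, which covers $\delta$ three times. Therefore
$$6\rho(\delta)=\theta(3\mu_\gamma+2\lambda_\gamma)=2.$$
So $\rho(\delta)=1/3$. Now~\eqref{eq:rho} gives
$\lk(\delta,\delta)=d(\delta)-2/3$, and the lemma follows
from~\eqref{eq:Frame}.
\end{proof}

\section{Fixed points on the genus one page}\label{sec:Fixed}

We identify an interior fixed point of $\psi$ with the closed orbit through
it.

\begin{lemma}\label{lemma:Fixed}
Suppose that $\psi$ has a rotated fixed point $x$ with $\slk(x)\neq-1$.
Then it has a regular fixed point $y\neq x$ such that either
$$\CZ(y)=0\ \text{ and }\ \lk(y,x)=1,\qquad\text{or}\qquad
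\CZ(y)=1\ \text{ and }\ \lk(y,x)<0.$$
\end{lemma}

The proof uses fixed point Floer homology~\cite{Seidel},~\cite{CC}. All the
interior singular points of $\psi$ are rotated or moved. So we can smooth
$\psi$, without changing its fixed points, to an area-preserving map which
is a rigid rotation near $\partial S$ and near $x$. Let $S_x$ be the
complement of a small invariant disk around $x$.

The mapping tori for $S$ and $S_x$ are link exteriors. Their second homology
is generated by boundary tori, on which the area form and the first Chern
class vanish. The Floer complexes on $S$ and $S_x$ are therefore defined and
graded by $\CZ$, and their homology is invariant under isotopy relative to
the boundary. They split according to the free homotopy classes of the
orbits.

We compute the homology from a Nielsen--Thurston representative, as
in~\cite{CC}. Its components of fixed points lie in distinct classes. A
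fixed circle or subsurface contributes a Morse complex, and a fixed
one-pronged boundary component contributes a single saddle. If the
component is parallel to or adjacent to $\partial S$, in the class
$\mu_\gamma+j\lambda_\gamma$, then its saddles have
\begin{equation}\label{eq:Saddle}
\CZ=2(1-j).
\end{equation}
Indeed, the normal to the boundary torus makes one turn along $\mu_\gamma$
and $-\slk(\gamma)=-1$ turns along $\lambda_\gamma$.

\begin{proof}[Proof of Lemma~\ref{lemma:Fixed}]
The self-linking number of a fixed point depends only on its free homotopy
class in $S^3-\gamma$. It is $-1$ for the class of $\mu_\gamma$. So $x$ is
not in that class.

Forget $S\cap K$, and regard $\psi$ as a mapping class of $S$ with the one
marked point $x$. We claim that its fractional Dehn twist coefficient $c$ is
an integer. Collapse $\partial S$ to obtain a torus with two fixed marked
points. The action on homology has order six. The class is not periodic,
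because a rotation of order six has just one fixed point.

Suppose that the class is pseudo-Anosov. It commutes with the central
involution exchanging the marked points, so these have the same number of
prongs. If that number were at least two, the map would be Anosov. So it is
one, and $c\in\Z$.

Suppose instead that the class is reducible. No homology class is preserved
up to sign, so the reducing curve cuts off a pair of pants bounded also by
$\partial S$ and $x$. The map is the identity on this pair of pants. So
again $c\in\Z$. In this case $x$ lies in the class
$\mu_\gamma+c\lambda_\gamma$, and hence $c\neq0$.

{\em The case $c\geq1$.} In the Nielsen--Thurston model on $S_x$, the
rotation passes from $c$ to $2/3$ or $3/4$ across a collar of $\partial S$.
Consider the component of fixed points in the class
$\mu_\gamma+\lambda_\gamma$. It is a circle if $c\geq2$. If $c=1$, it is a
one-pronged boundary or a pair of pants. In each case the homology is
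non-zero in the grading of the saddles, which is zero
by~\eqref{eq:Saddle}. So $\psi$ has a fixed point $y$ in this class with
$\CZ(y)=0$, and $\lk(y,x)=\lk(\gamma,x)=1$.

{\em The case $c\leq0$.} Extend $\psi$ to a map $\psi^-$ by adding a collar
to $\partial S$, across which the rotation decreases to a small negative
number. This creates one circle of fixed points, in the class $\mu_\gamma$.
It is a negative Morse--Bott family, and it perturbs to generators $e$ and
$h$ with $\CZ(e)=1$ and $\CZ(h)=2$. As in the proof of
Proposition~\ref{prop:ECH}, these span a subcomplex, and its differential
is that of the Morse complex of a circle.

On $S$, the quotient complex is that of $\psi$. It is acyclic, because the
order six model, with boundary rotation increased from $1/6$ to $2/3$ or
$3/4$, has no fixed points. Thus $e$ is not a boundary on $S$.

On $S_x$, the Nielsen--Thurston model for $\psi^-$ has no fixed point in the
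class $\mu_\gamma$ if $c<0$. If $c=0$ it has a single saddle in that class,
with $\CZ=2$. Either way, $e$ is a boundary on $S_x$, say of a chain $u$ in
the class $\mu_\gamma$.

In the class $\mu_\gamma$, the differential on $S$ is obtained from that on
$S_x$ by adding the cylinders which meet $x$. These strictly decrease the
linking number with $x$. So on $S$ we have $\partial u=e+v$, where every
term of $v$ has $\CZ=1$ and negative linking number with $x$. Since $e$ is
not a boundary on $S$, we have $v\neq0$. Any term of $v$ serves as $y$.
\end{proof}

\section{Proofs of the theorems}\label{sec:Proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hyp}]
We rule out the two cases of Proposition~\ref{prop:Gamma}.

In case~(a), Lemma~\ref{lemma:Delta} allows us to apply
Lemma~\ref{lemma:Fixed} with $x=\delta$. The resulting regular orbit $y$ has
$$d(y)=\CZ(y)+\lk(y,\delta)\leq1,$$
which contradicts~\eqref{eq:Deg}.

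In case~(b), write $j(\nu)=\lk(\nu,\gamma)$. Every interior orbit
$\nu\neq\gamma$ is regular, with $j(\nu)\geq1$ and
$\CZ(\nu)=d(\nu)-j(\nu)$. If $d(\nu)=2$, then~\eqref{eq:Pos} forces
$j(\nu)=1$. So all generators of $\A_2$ are even. Since $H_*(\A_2)\cong\F$,
it follows that $\gamma$ is the only orbit of degree two.

By Proposition~\ref{prop:ECH}, $\A_4$ has a generator of index four. It
is not near $\partial M$, because $n=4g-4>4$. It is not $\gamma^2$, because
$\rho(\gamma)=1/3$ gives
$$I(\gamma^2)=4\,\slk(\gamma)+\CZ(\gamma)+\CZ(\gamma^2)=6.$$
So it is a simple regular orbit $x$ of degree four. As $I(x)$ is even, $x$
is rotated and $j(x)$ is odd.

We claim that $j(x)=1$. The Alexander polynomial
$\Delta_{K\cup\gamma}(t,s)$ is the Lefschetz zeta function of the flow on
$E$, with an orbit $\nu$ weighted by $t^{d(\nu)}s^{j(\nu)}$~\cite{FriedZeta}.
This flow has no orbit of degree less than three, and its boundary orbits
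have degree at least six. So for odd $j$, the coefficient of $t^4s^j$ is the
number of orbits with $d(\nu)=4$ and $j(\nu)=j$; they are all negative
hyperbolic, and there is no cancellation.

The degrees of $\Delta_{K\cup\gamma}$ in $t$ and $s$ are the negated Euler
characteristics of the two cross-sections of $E$, namely $2g+1$ and $3$. Its
only term not divisible by $s$ is $1$. By symmetry, its only term divisible
by $s^3$ is $\pm t^{2g+1}s^3$. Hence $j(x)<3$, which proves the claim.

Thus $x$ is a rotated fixed point of $\psi$, with $\CZ(x)=3$ and
$\slk(x)=I(x)-\CZ(x)=1$. Lemma~\ref{lemma:Fixed} gives a fixed point $y$ of
$\psi$ with $d(y)=\CZ(y)+1\leq2$. But $\gamma$ is the only closed orbit of
degree at most two. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
For $g\leq2$ we have $K=T_{2,2g+1}$ by~\cite{Ghiggini} and~\cite{FRW}. Let
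$g\geq3$. Then $K$ is an L-space knot, and it is not a satellite by
Proposition~\ref{prop:Sat}. If it is a torus knot, its Alexander polynomial
and the sign of $\tau$ identify it as $T_{2,2g+1}$. Otherwise it is
hyperbolic, and Theorem~\ref{thm:Hyp} applies.
\end{proof}

\end{document}
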